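# Frames adapted to arbitrary tilings of the time-frequency plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether every tiling of the time-frequency plane by rectangles of area one carries a frame whose elements are uniformly localized at the tiles. We prove that the answer is no, even for dyadic tilings and with unlimited redundancy. For tilings with N different shapes, the best frame bound ratio that can be guaranteed has order exactly N.

In the positive direction, we extend the eigenfunction frames of Dörfler and Romero, and quilted Gabor frames, to covers with unbounded and abruptly changing aspect ratios. The only condition relating different cells is a weighted bound on their overlap. The main tool is a positive time-frequency distribution with the correct marginals that is locally comparable to the Gaussian spectrograms of all window lengths at once.

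## 1. Introduction

### 1.1. The problem and previous results

Adaptive time-frequency analysis aims to prescribe the resolution freely across phase space and still obtain a stable expansion. Stability is expressed by the frame inequality
$$A\|f\|_2^2\le\sum_i|\langle f,\varphi_i\rangle|^2\le B\|f\|_2^2 .$$

Dörfler and Romero [DR], building on [R2], proved that finitely many eigenfunctions of each localization operator attached to a cover form a frame. Their cells lie in balls of one fixed radius. Thus, for rectangles of area one, all resolutions must be comparable. Dörfler [D] conjectured that pieces of different Gabor frames can be quilted into a frame under general conditions. Romero [R1] proved this for frames with a common decay envelope, which again bounds the aspect ratios.

Unbounded aspect ratios have been treated under structural restrictions:

* The resolution depends on only one of the two variables, as for wavelets, local cosine bases [CM] and the wave packet frames of [Gre].
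* The resolution is given by a slowly varying, temperate metric, as in the Weyl–Hörmander calculus [BC].
* The tiling belongs to a restricted library, as for Villemoes's uniformly localized bases [V1, V2].

Arbitrary tilings were pursued with filter banks in [HKRV, BK]. Walsh wave packets give an orthonormal basis for every dyadic tiling of a dyadic rectangle [TV], but they are discontinuous and poorly localized in frequency. To my knowledge, it was not known whether uniformly localized frames exist for all tilings, or how their bounds must depend on the tiling. We answer both questions.

### 1.2. Notation

A *box* $P\subset\mathbb R^{2d}$ is the product of a cube of side $L_P$ and a cube of side $1/L_P$, both parallel to the axes. We call $L_P$ its *length*. We write $z_P=(x_P,\xi_P)$ for its centre and $RP$ for its dilate by $R$ about the centre. Put
$$|(x,\xi)|_P=\big(L_P^{-2}|x|^2+L_P^2|\xi|^2\big)^{1/2},\qquad w_P(z)=(1+|z-z_P|_P)^{-1}.$$
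For $z=(x,\xi)$ define the unitary operators
$$U_{z,L}f(t)=L^{-d/2}e^{2\pi i\xi\cdot t}f\big((t-x)/L\big),\qquad U_P=U_{z_P,L_P}.$$
With $g(t)=2^{d/4}e^{-\pi|t|^2}$, the spectrogram of length $L$ and the *local energy* at $P$ are
$$S_Lf(z)=|\langle f,U_{z,L}g\rangle|^2,\qquad \mathcal E_P^m(f)=\int w_P(z)^m\,S_{L_P}f(z)\,dz\qquad(m>0).$$

The Hermite functions $h_\alpha$ diagonalize radial weights (see [Da] and [Grö, Ch. 3]). For the weight $(1+|z|)^{-m}$, the eigenvalue of $h_\alpha$ is the mean of $(1+\sqrt{t/\pi})^{-m}$ under the Gamma law of shape $|\alpha|+d$. Hence, with constants depending only on $d$ and $m$,
$$\mathcal E_P^m(f)\asymp\sum_{\alpha\in\mathbb N_0^d}(1+|\alpha|)^{-m/2}|\langle f,U_Ph_\alpha\rangle|^2. \tag{1}$$

The *overlap* of a countable family $\mathcal P$ of boxes is
$$K_m=\sup_z\sum_{P\in\mathcal P}w_P(z)^m .$$
Suppose the boxes are disjoint and their lengths lie in $N$ octaves $[2^k,2^{k+1})$, however far apart. Comparing the sum over each octave with an integral gives $K_m\le C_{d,m}N$ for $m>2d$. The overlap can also be finite with infinitely many octaves. An example is the tiling with frequency intervals $\pm[n^2,(n+1)^2]$. Finite overlap does not require neighbouring boxes to have comparable shapes.

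### 1.3. Results

**Theorem 1 (frames for arbitrary aspect ratios).** Let $\mathcal P$ be a countable family of boxes, let $m>0$ and $R\ge1$, and let measurable sets $\Omega_P\subset RP$ cover $\mathbb R^{2d}$.

**(a)** There are $c,C>0$, depending only on $d,m,R$, such that
$$c\|f\|_2^2\le\sum_{P}\mathcal E^m_P(f)\le CK_m\|f\|_2^2\qquad(f\in L^2(\mathbb R^d)).$$
The lower bound holds for every cover, even when $K_m=\infty$.

Assume now that $K_m<\infty$.

**(b)** Let $q>m$. There are $c,C>0$, depending only on $d,m,q,R$, such that for every $n\ge CK_m^{2/(q-m)}$ the functions
$$(1+|\alpha|)^{-q/4}U_Ph_\alpha\qquad(P\in\mathcal P,\ |\alpha|\le n)$$
form a frame with bounds $c$ and $CK_m$.

**(c)** Suppose $|\Omega_P|\ge r>0$ for all $P$. Let $\phi_{P,1},\phi_{P,2},\dots$ be orthonormal eigenfunctions, ordered by decreasing eigenvalue, of
$$H_Pf=\int_{\Omega_P}\langle f,U_{z,L_P}g\rangle\,U_{z,L_P}g\,dz .$$
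There is $n_0=n_0(d,m,R,r,K_m)$ such that $\{\phi_{P,k}:P\in\mathcal P,\ k\le n_P\}$ is a frame whenever $n_P\ge n_0$ and $\sup n_P<\infty$. The corresponding functions $U_P^{-1}\phi_{P,k}$ form a bounded set in the Schwartz space.

**(d)** Let $\psi$ and $\tilde\psi$ be Schwartz windows generating dual Gabor frames on a lattice $\Lambda$. Put $\Lambda_L=\{(Lx,\xi/L):(x,\xi)\in\Lambda\}$. For all sufficiently large $\rho$, the quilted system
$$\{U_{\lambda,L_P}\psi:\ P\in\mathcal P,\ \lambda\in\Lambda_{L_P},\ |\lambda-z_P|_P\le\rho\}$$
is a frame.

When all $L_P=1$, part (c) is the $L^2$ theorem of [DR] for the Gaussian window and cells of measure bounded below.

The next theorem shows that the overlap hypothesis cannot be dropped, and that the linear dependence in (b) cannot be improved by any other choice of atoms.

Let $d=1$. A *dyadic tile* is a box whose sides are half-open dyadic intervals. A *dyadic tiling* is a partition into such tiles. A system $(\varphi_{P,j})$, with countably many functions for each tile, is **$(s,M)$-localized** if for every $P$
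$$\sum_j\left[\int\Big(1+\frac{|x-x_P|}{L_P}\Big)^{2s}|\varphi_{P,j}|^2dx+\int\Big(1+L_P\big||\xi|-|\xi_P|\big|\Big)^{2s}|\hat\varphi_{P,j}|^2d\xi\right]\le M. \tag{2}$$

Every system with a bounded number of uniformly Schwartz wave packets per tile satisfies (2). The definition also allows two frequency bumps at $\pm\xi_P$, as in Wilson and local cosine bases. So it admits both standard ways around the Balian–Low theorem: redundancy and two-bump localization.

**Theorem 2 (obstruction and sharp growth).**

**(a)** There is a locally finite dyadic tiling of $\mathbb R^2$, symmetric in $\xi$, that carries no $(s,M)$-localized frame of $L^2(\mathbb R)$ for any $s>1$ and $M<\infty$.

**(b)** Fix $s>1$ and $M\ge M_0(s)$. For a dyadic tiling, take the infimum of the upper frame bounds of its $(s,M)$-localized frames with lower bound $1$. Let $B(N)$ be the supremum of this quantity over dyadic tilings with at most $N$ different lengths. Then
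$$\lfloor N/2\rfloor\le B(N)\le C_sN .$$

Part (b) fails for $s=1$ (see Section 6). Both theorems rest on the following result.

**Theorem 3 (one positive distribution for all resolutions).** For every $f\in L^2(\mathbb R^d)$ there is a positive Borel measure $\mu_f$ on $\mathbb R^{2d}$, with marginals $|f|^2dx$ and $|\hat f|^2d\xi$, such that for every box $P$ and every $m>0$
$$C^{-1}\mathcal E^m_P(f)\le\int w_P^m\,d\mu_f\le C\,\mathcal E_P^m(f),\qquad C=C(d,m).$$

Positive distributions with the correct marginals are classical [CP], and they cannot depend quadratically on $f$. What is new is the two-sided local comparison, uniformly over all aspect ratios.

## 2. Proof of Theorem 3

Assume $\|f\|_2=1$, so that each $S_Lf$ is a probability density. We couple these densities along one random path and take $\mu_f$ to be the law of its limiting coordinates.

**Step 1: two spectrograms agree after smoothing.** The spectrogram $S_Lf$ is the convolution of the Wigner distribution of $f$ with the centred Gaussian of covariance $(4\pi)^{-1}\operatorname{diag}(L^2I,L^{-2}I)$ [Grö, Ch. 4]. Let $\gamma^x_v$ be the centred Gaussian measure of covariance $vI/4\pi$ on $\mathbb R^d\times\{0\}$. Define $\gamma_v^\xi$ likewise on $\{0\}\times\mathbb R^d$. For $L<L'$,
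$$S_Lf*\gamma^x_{L'^2-L^2}=S_{L'}f*\gamma^\xi_{L^{-2}-L'^{-2}}. \tag{3}$$
Indeed, both sides are the Wigner distribution smoothed with covariance $(4\pi)^{-1}\operatorname{diag}(L'^2I,L^{-2}I)$.

For any box $P$, the weight $w=w_P^m$ satisfies
$$(1+|y|_P)^{-m}w(z)\le w(z+y)\le(1+|y|_P)^mw(z). \tag{4}$$
Let $n\ge0$ and $L,L'\in[2^{-n}L_P,2^nL_P]$. In the coordinates of $|\cdot|_P$, the Gaussians in (3) have standard deviations at most $2^n$. By (4), convolving $w$ with either of them changes it by a factor between $c2^{-mn}$ and $C2^{mn}$. Integrating (3) against $w$ therefore gives, for either order of $L$ and $L'$,
$$\int w\,S_Lf\le C4^{mn}\int w\,S_{L'}f. \tag{5}$$

**Step 2: the coupling.** We use the gluing lemma [Vi, Lemma 7.6]: two probability laws on products of Polish spaces $E\times F$ and $F\times G$ with the same $F$-marginal are marginals of one law on $E\times F\times G$.

Put $\kappa=\sqrt{3/4\pi}$. For each $k\in\mathbb Z$, the gluing lemma and (3) give a joint law of $(Z_k,a_k,Z_{k+1},a'_{k+1})$ with the following properties.

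* $Z_k$ and $Z_{k+1}$ have densities $S_{2^k}f$ and $S_{2^{k+1}}f$.
* $a_k$ is a standard Gaussian vector in $\mathbb R^d$ independent of $Z_k$.
* $a'_{k+1}$ is a standard Gaussian vector in $\mathbb R^d$ independent of $Z_{k+1}$.
* $Z_k+(\kappa2^ka_k,0)=Z_{k+1}+(0,\kappa2^{-k-1}a'_{k+1})$ almost surely.

Glue these laws successively along the $Z_k$ and apply Kolmogorov's extension theorem. All the variables then live on one probability space. No other independence will be used.

Write $Z_k=(X_k,\Xi_k)$. The limits $X=\lim_{k\to-\infty}X_k$ and $\Xi=\lim_{k\to+\infty}\Xi_k$ exist almost surely, and
$$X_k=X+\kappa\sum_{i<k}2^ia_i,\qquad \Xi_k=\Xi+\kappa\sum_{i>k}2^{-i}a_i'. \tag{6}$$
Let $\mu_f$ be the law of $Z=(X,\Xi)$. It depends on neither $P$ nor $m$.

The density of $X_k$ is $|f|^2$ convolved with a Gaussian of covariance $4^kI/4\pi$. Hence $X$ has density $|f|^2$. Likewise $\Xi$ has density $|\hat f|^2$.

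**Step 3: the largest jump.** Fix $P$ and $m$, put $w=w_P^m$, and choose $k$ with $2^k\le L_P<2^{k+1}$. By (5), $\mathbb Ew(Z_k)\asymp\mathcal E^m_P(f)$. It remains to show that $\mathbb Ew(Z)\asymp\mathbb Ew(Z_k)$.

Set
$$Y_j=1+|a_{k+j}|+|a'_{k+j}|,\qquad Y^*=\sup_{j\in\mathbb Z}2^{-|j|/2}Y_j\ge1 .$$
Since $\sum_j2^{-|j|/2}\mathbb EY_j<\infty$, the supremum is almost surely finite and attained. By (6),
$$|Z_{k+j}-Z|_P\le CY^*2^{3|j|/2}\qquad(j\in\mathbb Z). \tag{7}$$

If $j$ attains the supremum, then $Y_j=Y^*2^{|j|/2}$, so $Y^*2^{3|j|/2}\le Y_j^3$. By (7), both $Z$ and $Z_k$ then lie within distance $CY_j^3$ of $Z_{k+j}$. For $t\ge1$, inequality (4) yields
$$\big(w(Z)+w(Z_k)\big)\mathbf 1_{\{Y^*>t\}}\le C\sum_jw(Z_{k+j})\,Y_j^{3m}\,\mathbf 1_{\{Y_j>t2^{|j|/2}\}} .$$

Each of $a_{k+j}$ and $a'_{k+j}$ is independent of $Z_{k+j}$, and $Y_j^p\le C_p(1+|a_{k+j}|^p+|a'_{k+j}|^p)$. Together with (5), this gives for every $p>0$
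$$\mathbb E\big[w(Z_{k+j})Y_j^p\big]\le C_p\,\mathbb Ew(Z_{k+j})\le C_p'\,4^{m|j|}\,\mathbb Ew(Z_k).$$
Bound the indicator in the sum by $(Y_j/t2^{|j|/2})^{4m+2}$. We obtain
$$\mathbb E\big[(w(Z)+w(Z_k))\mathbf 1_{\{Y^*>t\}}\big]\le Ct^{-4m-2}\sum_j2^{-|j|}\,\mathbb Ew(Z_k)\le\tfrac12\mathbb Ew(Z_k)$$
for a sufficiently large $t=t(d,m)$.

On the event $\{Y^*\le t\}$, inequalities (4) and (7) with $j=0$ give $w(Z)\asymp w(Z_k)$. Therefore
$$\mathbb Ew(Z)\le C\,\mathbb Ew(Z_k),\qquad \mathbb Ew(Z_k)\le C\,\mathbb Ew(Z)+\tfrac12\mathbb Ew(Z_k).$$
This proves the theorem. ∎

## 3. Proof of Theorem 1

**(a)** By Theorem 3,
$$\sum_P\mathcal E_P^m(f)\asymp\int\sum_Pw_P^m\,d\mu_f .$$
The integrand lies between $(1+R\sqrt d)^{-m}$ and $K_m$, and $\mu_f$ has mass $\|f\|_2^2$.

**(b)** Apply (a) and (1) with exponent $q$. Since $K_q\le K_m$, the system with all $\alpha$ included is a frame with bounds $c$ and $CK_m$. By (a) and (1) with exponent $m$, the terms with $|\alpha|>n$ contribute at most $Cn^{-(q-m)/2}K_m\|f\|_2^2$. For the stated $n$, this is at most half the lower bound.

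**(c)** After conjugation by $U_P$, we may assume that $P$ is the unit cube $P_0$ centred at $0$. Write $\Omega$, $H$, $\phi_k$, $\lambda_k$ for the set, operator, eigenfunctions and eigenvalues. Then
$$\langle Hf,f\rangle=\int_\Omega S_1f,\qquad 0\le H\le I,\qquad\operatorname{tr}H=|\Omega|\le R^{2d}.$$
Let $\mathcal X_m$ be the space of tempered distributions with $\|f\|_{(m)}^2:=\mathcal E^m_{P_0}(f)<\infty$. By (1), the embedding $\mathcal X_m\subset\mathcal X_{m+1}$ is compact.

We claim that for every $\delta>0$, uniformly over $\Omega\subset RP_0$ with $|\Omega|\ge r$,
$$\|f\|_{(m+1)}^2\le C_\delta\langle Hf,f\rangle+\delta\|f\|_{(m)}^2. \tag{8}$$
Otherwise there are $f_i$ and $\Omega_i$ with $\|f_i\|_{(m+1)}=1$, $\|f_i\|^2_{(m)}\le1/\delta$ and $\int_{\Omega_i}S_1f_i\to0$. A subsequence converges in $\mathcal X_{m+1}$ to some $f\ne0$, and then $\int_{\Omega_i}S_1f\to0$. But $S_1f$ is real analytic and not identically zero, so its zero set is null. Thus $\{S_1f<t\}\cap RP_0$ has measure below $r/2$ for some $t>0$. This gives $\int_{\Omega_i}S_1f\ge tr/2$, a contradiction.

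*Upper bound.* Apply (8) on the span of $n$ fixed Hermite functions, with $\delta$ small enough to absorb the last term. The minimax principle gives $\lambda_n\ge c_n>0$, uniformly in $\Omega$. Hence
$$\sum_{k\le n}|\langle f,\phi_k\rangle|^2\le c_n^{-1}\langle Hf,f\rangle\le C_n\|f\|^2_{(m)} .$$
Summing over $P$ and using (a) gives the upper frame bound.

Moreover, $\phi_k=\lambda_k^{-1}H\phi_k$ is an integral of the Gaussians $U_{z,1}g$, $z\in RP_0$, with density bounded by $c_k^{-1}$. This gives the uniform Schwartz bounds.

*Lower bound.* Let $T_n$ be the part of $H$ belonging to the eigenvalues with index $k>n$. Then $0\le T_n\le H$ and $\|T_n\|\le R^{2d}/n$. Split $f=f'+f''$ into its Hermite components of degree $\le\nu$ and $>\nu$. By (1),
$$\langle T_nf,f\rangle\le2\|T_n\|\|f'\|_2^2+2\langle Hf'',f''\rangle\le C\big(\nu^{m/2}/n+\nu^{-1/2}\big)\|f\|_{(m)}^2,$$
where we used $\langle Hf'',f''\rangle\le C\|f''\|^2_{(m+1)}$. Choose $\nu$ large, and then $n_0$ large, in terms of $\delta$. Inequality (8) becomes
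$$\mathcal E_P^{m+1}(f)\le C_\delta\sum_{k\le n_0}|\langle f,\phi_{P,k}\rangle|^2+2\delta\,\mathcal E_P^m(f).$$
Sum over $P$ and apply (a) with exponents $m+1$ and $m$. Taking $\delta$ to be a small multiple of $1/K_m$ gives the lower frame bound.

**(d)** Put $c_\lambda=\langle f,U_{\lambda,1}\psi\rangle$ and $F(z)=\langle f,U_{z,1}g\rangle$. Then
$$F(z)=\sum_{\lambda\in\Lambda} c_\lambda\langle U_{\lambda,1}\tilde\psi,U_{z,1}g\rangle,\qquad c_\lambda=\int F(z)\langle U_{z,1}g,U_{\lambda,1}\psi\rangle\,dz .$$
Both kernels decay rapidly in $|z-\lambda|$. Cauchy–Schwarz, (4) and dilation give, for each $q>0$ and uniformly in $P$,
$$\mathcal E_P^q(f)\asymp\sum_{\lambda\in\Lambda_{L_P}}w_P(\lambda)^q|\langle f,U_{\lambda,L_P}\psi\rangle|^2 .$$
The case $q=m$, together with (a), gives the upper frame bound.

For $q=m+1$, the terms with $|\lambda-z_P|_P>\rho$ contribute at most $C\rho^{-1}\mathcal E_P^m(f)$. So (a) gives the lower bound once $\rho\ge CK_m$. Repeated atoms may be deleted, since each pair $(\lambda,L_P)$ occurs at most $K_m(1+\rho)^m$ times. ∎

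## 4. Estimates for an arbitrary localized system

From now on $d=1$, $1<s\le2$ and $\theta=(s-1)/2$. Constants $C$ depend only on $s$. For an $(s,M)$-localized system and a set $\mathcal F$ of tiles, put
$$\|f\|_P^2=\sum_j|\langle f,\varphi_{P,j}\rangle|^2,\qquad E_{\mathcal F}(f)=\sum_{P\in\mathcal F}\|f\|_P^2 .$$
Fix a Schwartz function $\chi$ with $\|\chi\|_2=1$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Put $\chi_T(x)=T^{-1/2}\chi(x/T)$ and define the *tones*
$$u_\xi(x)=e^{2\pi i\xi x}\chi_T(x).$$

**Lemma 4.** Let $\mathcal F$ be a set of dyadic tiles of one length $L$ in the half-plane $\xi\ge0$. Let $\operatorname{supp}\hat f\subset[0,\infty)$, $T\ge\max(L,1)$ and $\xi,\xi'\ge1$.

1. If all tiles lie in $G\times\mathbb R$, then $E_{\mathcal F}(f)\le CM\int(1+\operatorname{dist}(x,G)/L)^{-\theta}|f(x)|^2dx$.
2. If all their frequency intervals are at distance at least $\Delta>0$ from $\operatorname{supp}\hat f$, then $E_{\mathcal F}(f)\le CM(L\Delta)^{-\theta}\|f\|_2^2$.
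3. If $L|\xi-\xi'|\le1$, then $|E_{\mathcal F}(u_\xi)-E_{\mathcal F}(u_{\xi'})|\le CM(L|\xi-\xi'|)^\theta$.
4. If $\xi\ne\xi'$, then $\sum_{P\in\mathcal F}\|u_\xi\|_P\|u_{\xi'}\|_P\le CM(L|\xi-\xi'|)^{-\theta}$.

*Proof.* Let $P^*$ be the reflection of $P$ in the line $\xi=0$, and let
$$v(x,\omega)=\big(1+|x-x_P|/L+L\big||\omega|-\xi_P\big|\big)^{2s}.$$
The marginals of $S_L\varphi$ are $|\varphi|^2$ and $|\hat\varphi|^2$ convolved with Gaussians of widths comparable to $L$ and $1/L$. So (2) implies $\sum_j\int vS_L\varphi_{P,j}\le CM$. Also $1/v\le w_P^{2s}+w_{P^*}^{2s}$. The short-time Fourier transform is an isometry, so Cauchy–Schwarz gives, for every $h\in L^2$,
$$\|h\|_P^2\le CM\big(\mathcal E_P^{2s}(h)+\mathcal E_{P^*}^{2s}(h)\big). \tag{9}$$

The measure $\mu_f$ is carried by $\mathbb R\times\operatorname{supp}\hat f$, where $w_{P^*}\le w_P$. By Theorem 3,
$$E_{\mathcal F}(f)\le CM\int\sum_{P\in\mathcal F}w_P^{2s}\,d\mu_f .$$
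In the coordinates $(x/L,L\xi)$, the centres lie in a translate of $\mathbb Z^2$. If they are all at distance at least $D$ from $z$ in these coordinates, the integrand at $z$ is at most $C(1+D)^{2-2s}\le C(1+D)^{-\theta}$. The marginal properties of $\mu_f$ now give parts 1 and 2.

Next we show that for $\xi>0$ and Schwartz $a$,
$$\|e^{2\pi i\xi\cdot}a\|_P^2\le\frac{CM}{(1+L|\xi-\xi_P|)^{s}}\int\frac{|a|^2+L^2|a'|^2}{(1+|x-x_P|/L)^{s}}\,dx. \tag{10}$$
By scaling, take $L=1$. Since $s\le2$ and $|\xi+\xi_P|\ge|\xi-\xi_P|$, both $w_P^{2s}(x,\omega)$ and $w_{P^*}^{2s}(x,\omega)$ are at most
$$(1+|x-x_P|)^{-s}(1+|\xi-\xi_P|)^{-s}(1+|\omega-\xi|)^2 .$$
Plancherel's theorem gives
$$\int(1+|\omega-\xi|)^2S_1(e^{2\pi i\xi\cdot}a)(x,\omega)\,d\omega\le C\int(|a(t)|^2+|a'(t)|^2)e^{-(t-x)^2}dt .$$
Inserting these two bounds in (9) and integrating in $x$ proves (10).

Take $a=\chi_T$ in (10) and sum over tiles. For $D\ge0$,
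$$\sum_{P\in\mathcal F,\ L|\xi-\xi_P|\ge D}\|u_\xi\|_P^2\le CM(1+D)^{1-s}. \tag{11}$$
Each $\xi_P$ is at distance at least $|\xi-\xi'|/2$ from $\xi$ or from $\xi'$. Splitting the sum accordingly, Cauchy–Schwarz and (11) give part 4.

For part 3, put $\delta=L|\xi-\xi'|$ and
$$a_P(x)=\chi_T(x)\big(e^{2\pi i(\xi'-\xi)(x-x_P)}-1\big).$$
The seminorm $\|\cdot\|_P$ is unchanged by constant phases, so $\big|\|u_{\xi'}\|_P-\|u_\xi\|_P\big|\le\|e^{2\pi i\xi\cdot}a_P\|_P$. Moreover,
$$|a_P|^2+L^2|a_P'|^2\le C\big(|\chi_T|^2+L^2|\chi_T'|^2\big)\min\{1,\delta(1+|x-x_P|/L)\}^2 .$$
Since $\sum_{n\ge1}\min(1,\delta n)^2n^{-s}\le C\delta^{s-1}$, summing (10) gives
$$\sum_{P\in\mathcal F}\|e^{2\pi i\xi\cdot}a_P\|_P^2\le CM\delta^{2\theta}.$$
The triangle inequality in $\ell^2(\mathcal F)$ and (11) with $D=0$ finish the proof. ∎

## 5. A tiling that forces a large upper frame bound

**Proposition 5.** Let $N,b\ge1$ be integers, $1<s\le2$ and $\eta>0$. There is a dyadic tiling $\mathcal T$ of $\mathbb R\times[0,\infty)$, with at most $2N$ lengths, all at least $2^b$, that has the following property. Suppose an $(s,M)$-localized system on $\mathcal T$ satisfies
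$$A\|f\|_2^2\le E_{\mathcal T}(f)\le B\|f\|_2^2\quad\text{whenever }\operatorname{supp}\hat f\subset[b+\tfrac14,b+\tfrac34].$$
Then $B\ge N(A-\eta M)$.

The idea is as follows. Atoms that detect a tone just inside a frequency strip also detect a tone just outside it. Just outside, we place much thinner strips. Their atoms could be dispensable, because the first atoms already reach there. To prevent this, we interrupt the first strip by rare gaps in time, filled with long tiles. A pulse train concentrated in the gaps is detected only by the new atoms. After $N$ generations, one tone is detected $N$ times.

*Proof.* Let $\tau\in(0,1)$ be small. It will be fixed at the end in terms of $N,s,\eta$. The numbers $\varepsilon,Q_n,\ell_n,L_n$ below are all integer powers of two.

**Step 1: parameters.** Choose $\varepsilon\le1/4$ with $\varepsilon^\theta\le\tau$. Set $L_1=2^{b+2}$ and $p_1=1$. For $n=2,\dots,N$, make the following choices in order.

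* **(P1)** Choose $Q_n\ge2$ so large that the mean value of the periodic function $(1+\operatorname{dist}(t,[0,1]+Q_n\mathbb Z))^{-\theta}$ is at most $\tau/\max_{i<n}\|p_i\|_\infty^2$.
* **(P2)** Choose $p_n(t)=\sum_{k=0}^{r_n}c_{n,k}e^{2\pi ikt}$ with $\sum_k|c_{n,k}|^2=1$ and
$$\int_{[0,1]\setminus[1/(4Q_n),\,3/(4Q_n)]}|p_n|^2\le\tau .$$
This is possible by density of trigonometric polynomials, after multiplication by an exponential.
* **(P3)** Choose $\ell_n$ so large that $(\varepsilon\ell_n/L_{n-1})^{-\theta}\le\tau$ and $r_n/(Q_n\ell_n)\le\varepsilon/(4L_{n-1})$.
* **(P4)** Choose $L_n\ge4Q_n\ell_n$ so large that $(r_n+1)\big(L_n/(Q_n\ell_n)\big)^{-\theta}\le\tau$.

Finally, choose $\ell_{N+1}$ with $(\varepsilon\ell_{N+1}/L_N)^{-\theta}\le\tau$. Then
$$L_1<\ell_2<L_2<\dots<L_N<\ell_{N+1}.$$

**Step 2: strips.** We define a finite tree of frequencies. Generation $1$ consists of the single point $b+1/2$. The children of a point $\zeta$ of generation $n-1$ are
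$$\zeta-\frac{\varepsilon}{L_{n-1}}+\frac{k}{Q_n\ell_n},\qquad0\le k\le r_n .$$
For $\zeta$ of generation $n$ we have $L_n\zeta\in\mathbb Z$. Its *strip* is the dyadic interval $[\zeta,\zeta+1/L_n)$, and its *probe* is $\zeta^+=\zeta+\varepsilon/L_n$. Put
$$J_\zeta=\Big[\zeta-\frac{2\varepsilon}{L_n},\ \zeta+\frac1{L_n}\Big],\qquad J'_\zeta=\Big[\zeta-\frac{3\varepsilon}{2L_n},\ \zeta-\frac{\varepsilon}{2L_n}\Big].$$

By (P3) and (P4), $1/L_n\le\varepsilon/(4L_{n-1})$, and siblings of generation $n$ are at least $4/L_n$ apart. Hence the intervals $J_{\zeta'}$ of the children of $\zeta$ are disjoint and contained in $J'_\zeta$. It follows that all strips are disjoint and lie in $[b+3/8,b+5/8]$. It also follows that
$$\text{for }i<n,\text{ strips of generations }i\text{ and }n\text{ are at distance at least }\varepsilon/(2L_i). \tag{12}$$

**Step 3: the tiling.** For $2\le n\le N$ define the *gaps*
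$$G_n=[0,\ell_n)+Q_n\ell_n\mathbb Z .$$
Assign a length to each point $(x,\xi)$ of the half-plane:

* If $\xi$ lies in a strip of generation $i$, and $x\notin G_n$ for all $n>i$, the length is $L_i$.
* If $\xi$ lies in a strip of generation $i$, and $n>i$ is the largest index with $x\in G_n$, the length is $\ell_n$.
* If $\xi$ lies in no strip, the length is $\ell_{N+1}$.

The lengths are increasing powers of two, so the set with a given length is a union of dyadic tiles of that length. This defines $\mathcal T$.

Let $\mathcal A_i$ be the set of tiles of length $L_i$ and $\mathcal B_i$ the set of tiles of length $\ell_i$. Write $E_i=E_{\mathcal A_i}$.

**Step 4: a pulse train is detected only by its own generation.** Take $T\ge2L_N/\varepsilon$, to be enlarged below. For $n\ge2$, fix a point of generation $n-1$ and let $\xi_0,\dots,\xi_{r_n}$ be the probes of its children. Set
$$f(x)=\sum_kc_{n,k}u_{\xi_k}(x)=e^{2\pi i\xi_0x}\,p_n\Big(\frac{x}{Q_n\ell_n}\Big)\chi_T(x).$$
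For $n=1$, let $f$ be the tone at the probe of the root.

The tones in the sum are orthonormal, so $\|f\|_2=1$. The support of $\hat f$ lies in the strips of generation $n$, at distance at least $\varepsilon/(2L_n)$ from their complement.

We show that each family other than $\mathcal A_n$ contributes at most $CM\tau$ to $E_{\mathcal T}(f)$. We use that $\int h|\chi_T|^2$ tends to the mean value of $h$ as $T\to\infty$, for every bounded periodic $h$. Only finitely many such $h$ occur, so one large $T$ works throughout.

*The families $\mathcal A_i$, $i<n$.* These tiles lie outside $G_n\times\mathbb R$. Let $G_n^0=[\ell_n/4,3\ell_n/4]+Q_n\ell_n\mathbb Z$. By (P2), $\int_{\mathbb R\setminus G_n^0}|f|^2\le2\tau$ for large $T$. Lemma 4(1) and (P3) give the bound
$$CM\big((\ell_n/4L_i)^{-\theta}+2\tau\big)\le CM\tau .$$

*The families $\mathcal B_i$, $2\le i\le n$.* These tiles lie over strips of generations at most $i-1$. By (12), their frequency distance from $\operatorname{supp}\hat f$ is at least $\varepsilon/(2L_{i-1})$. Lemma 4(2) and (P3) give the bound $CM\tau$.

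*The families $\mathcal B_i$, $n<i\le N$.* These tiles lie in $G_i\times\mathbb R$. For large $T$, Lemma 4(1) and (P1) give the bound
$$CM\|p_n\|_\infty^2\int\big(1+\operatorname{dist}(x,G_i)/\ell_i\big)^{-\theta}|\chi_T|^2dx\le CM\tau .$$

*The families $\mathcal A_i$, $i>n$, and $\mathcal B_{N+1}$.* These tiles have length at least $\ell_{n+1}$ and avoid the strips of generation $n$. Lemma 4(2) gives the bound $CM(\varepsilon\ell_{n+1}/L_n)^{-\theta}\le CM\tau$.

The assumed lower bound now yields
$$E_n(f)\ge A-CNM\tau. \tag{13}$$

**Step 5: from the pulse train to one tone.** Let $n\ge2$. We have $\|f\|_P\le\sum_k|c_{n,k}|\|u_{\xi_k}\|_P$ and $(\sum_k|c_{n,k}|)^2\le r_n+1$. The probes are at least $1/(Q_n\ell_n)$ apart. So Lemma 4(4) and (P4) give
$$E_n(f)\le\sum_k|c_{n,k}|^2E_n(u_{\xi_k})+CM\tau\le\max_kE_n(u_{\xi_k})+CM\tau .$$
By (13), every point of generation $n-1$ therefore has a child $\zeta$ with
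$$E_n(u_{\zeta^+})\ge A-CNM\tau. \tag{14}$$
The root satisfies (14) with $n=1$, directly by (13).

**Step 6: one tone is detected by all generations.** Choose a line of descent $\zeta_1,\dots,\zeta_N$ whose members satisfy (14). Put $\xi^*=\zeta_N-\varepsilon/L_N$. Then $\xi^*\in J'_{\zeta_n}$ for every $n$, so
$$L_n|\xi^*-\zeta_n^+|\le3\varepsilon\le1 .$$
Lemma 4(3), inequality (14) and $\varepsilon^\theta\le\tau$ give $E_n(u_{\xi^*})\ge A-CNM\tau$ for all $n$. The families $\mathcal A_n$ are disjoint, so
$$B\ge\sum_{n=1}^NE_n(u_{\xi^*})\ge N(A-CNM\tau).$$
Choosing $\tau$ with $CN\tau\le\eta$ completes the proof. ∎

## 6. Proof of Theorem 2

Extend any tiling of the upper half-plane to $\mathbb R^2$ by reflection, keeping the intervals half-open. Condition (2) is the same for $P$ and $P^*$. We may therefore reassign the atoms of $P^*$ to $P$. An $(s,M)$-localized system on the symmetric tiling then becomes an $(s,2M)$-localized system on its upper half. Note also that (2) remains true when $s$ is decreased.

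**Proof of (b).** Apply Proposition 5 with $\lfloor N/2\rfloor$ generations, $b=1$ and exponent $\min(s,2)$. This gives $B(N)\ge\lfloor N/2\rfloor(1-2\eta M)$ for every $\eta>0$, which is the lower bound. (For $N=1$ the lower bound is trivial.)

For the upper bound, apply Theorem 1(b) with $\Omega_P=P$, $m=3$ and $q=2s+3$. Here $K_3\le CN$. The moments of order $2s$ of $|h_k|^2$ and $|\hat h_k|^2$ are $O((1+k)^s)$, and $\sum_k(1+k)^{s-q/2}<\infty$. After multiplication by a constant depending only on $s$, the frame is $(s,M_0(s))$-localized and has bounds $1$ and $C_sN$.

**Proof of (a).** For each integer $b\ge1$, let $\mathcal T_b$ be the tiling of Proposition 5 with this $b$, with $N=b$, exponent $1+1/b$ and $\eta=1/b$. Tile the band $\mathbb R\times[b,b+1)$ by the tiles of $\mathcal T_b$ that it contains. Tile $\mathbb R\times[0,1)$ by unit squares, and reflect. The result is a locally finite dyadic tiling of $\mathbb R^2$.

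Suppose it carries an $(s,M)$-localized frame with bounds $A,B$. We may assume $1<s\le2$, and we reassign all atoms to the upper half-plane.

Let $\operatorname{supp}\hat f\subset[b+\frac14,b+\frac34]$. The band with index $i\ne b$ has at most $2i+1$ lengths, all at least $2^i$. Its frequency distance from $\operatorname{supp}\hat f$ is at least $|i-b|/4$. By Lemma 4(2), all these bands together contribute at most $CM\rho_b\|f\|_2^2$, where
$$\rho_b=\sum_{i\ge0,\ i\ne b}(2i+1)\big(2^i|i-b|\big)^{-\theta}.$$
By dominated convergence, $\rho_b\to0$ as $b\to\infty$.

Take $b$ so large that $1+1/b\le s$. The atoms of band $b$, extended by zero to the other tiles of $\mathcal T_b$, form a $(1+1/b,2M)$-localized system. It satisfies the hypothesis of Proposition 5 with bounds $A-CM\rho_b$ and $B$. Hence
$$B\ge b\,\big(A-CM\rho_b-2M/b\big).$$
The right side tends to infinity with $b$, a contradiction. ∎

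**The threshold $s>1$ in (b) is sharp.** The following argument borrows Bourgain's idea [Bo] of spreading one function over many distant sites.

Take a dyadic tiling with finitely many lengths. Let $m_P(h)$ be the expression in (2) for $s=1$ and a single function $h$. Then $m_P(h_k)\le C_k(1+|z_P|)^2$, so $\sum_P1/m_P(h_k)=\infty$ for each $k$. We can therefore choose disjoint finite sets $\mathcal F_k$ of tiles and numbers $c_P$ with
$$c_P^2\le1/m_P(h_k)\quad(P\in\mathcal F_k),\qquad\sum_{P\in\mathcal F_k}c_P^2=1 .$$
The functions $c_Ph_k$, $P\in\mathcal F_k$, form a $(1,1)$-localized frame with $A=B=1$.

**Scope.** Theorems 1 and 2 determine the optimal dependence on the overlap across all covers. They do not characterize the individual covers that carry frames. For example, the wavelet tiling has $K_m=\infty$ but carries localized frames, because wavelets have vanishing moments. All results here concern $L^2$; the modulation space statements of [DR] are not extended.
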